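\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}

\newcommand{\sL}{{\mathscr L}}
\newcommand{\fA}{{\sf A}}
\newcommand{\Mb}{{\mathbb M}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\ot}{\overline{\otimes}}
\newcommand{\full}{[[\Gamma\curvearrowright X]]}

\numberwithin{equation}{section}

\begin{document}

\title[The McDuff property for dynamical alternating groups]
{A short proof of the McDuff property for dynamical alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kerr and Petrakos proved that if a countably infinite amenable group acts topologically
freely on the Cantor set, then any group lying between the alternating group and the
topological full group generates a McDuff factor. We give a short proof of this theorem.
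We attach independent uniform random labels to the points of a F{\o}lner set and place a
$2\times 2$ matrix at the point with the largest label, which directly produces an
approximately central unital copy of $\Mb_2$. No representation theory is needed, and the
only estimate is the probability that the largest label falls on the boundary. The same
construction recovers their theorem on shifts over amenable actions.
\end{abstract}

\maketitle

\section{Introduction}

Central sequences entered the theory of II$_1$ factors with Murray and von Neumann, who
used their existence ({\it property Gamma}) to tell the hyperfinite factor $R$ apart from
the free group factors \cite{MurvNe43}. McDuff later showed that a separable II$_1$ factor
absorbs $R$ tensorially as soon as two of its central sequences fail to commute
asymptotically \cite{McD70}. In a group factor one can sometimes take such sequences to
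consist of group elements. For a finitely generated ICC group this is impossible, and they
have to be built by other means.

An interesting test case is the alternating group $\fA(\Gamma,X)$ that Nekrashevych
associated to an action $\Gamma\curvearrowright X$ on the Cantor set. This subgroup of the
topological full group $\full$ is simple and finitely generated when $\Gamma$ is finitely
generated and the action is minimal and expansive \cite{Nek19}. It is amenable for minimal
actions of $\Zb$ \cite{JusMon13} but need not be for those of $\Zb^2$ \cite{EleMon13}. For
topologically free actions of amenable groups, Kerr and Tucker-Drob established property
Gamma and asked about the McDuff property \cite{KerTuc23}. Kerr and Petrakos answered their
question with the following theorem \cite{KerPet25}, and so obtained the first McDuff
factors coming from nonamenable simple finitely generated groups. Our purpose is to give it
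a simpler proof.

\begin{theoremi}[Kerr--Petrakos]\label{T-main}
Suppose that a countably infinite amenable group $\Gamma$ acts topologically freely by
homeomorphisms on the Cantor set $X$. Then $\sL G$ is a McDuff II$_1$ factor for every
group $G$ with $\fA(\Gamma,X)\subseteq G\subseteq\full$.
\end{theoremi}

We also obtain the more general version in \cite{KerPet25}, where one assumes only that
some orbit is free and that $G$ is ICC (Theorem~\ref{T-general}).

The arguments of \cite{KerTuc23} and \cite{KerPet25} both begin by finding commuting copies
of a finite group inside $\fA(\Gamma,X)$, indexed by a F{\o}lner set $T$ and permuted, up
to a boundary error, by prescribed elements of the topological full group. In
\cite{KerTuc23} an approximately central projection is then extracted using the central
limit theorem, following \cite{KecTsa08}. In \cite{KerPet25} one instead takes a tensor
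power of a partial isometry. The defect of this partial isometry has to be of order
$1/|T|$, so that it is felt over all of $T$ but not over the boundary. For this reason the
finite group is taken to be an alternating group whose size depends on $T$. The partial
isometry is then built block by block in the Artin--Wedderburn decomposition, with rounding
errors controlled by a lower bound on the dimensions of the nontrivial irreducible
representations.

We keep the first step, including its pigeonhole argument, and replace the rest with two
observations. The first is that a tower with just four levels and clopen base $B$ already
supports the ICC group $C(B,\fA_4)$ of locally constant $\fA_4$-valued functions. We can
therefore put a II$_1$ factor at each point of $T$, and with it a copy of $\Mb_2$ and a
uniform random variable, or {\it label}, that commutes with this copy. The second is that
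a matrix need not be spread over $T$ as a tensor power. It can simply be placed at
{\it the one point of $T$ with the largest label}. This defines a unital $*$-homomorphism
on $\Mb_2$, and a small perturbation of $T$ is unlikely to move the point in question.
Nothing has to be tuned to the size of $T$.

Selecting a point from a set in this stable way is the idea behind Broder's min-wise
hashing \cite{Bro97,BroChaFriMit00}. Here the selection plays the role of a Rokhlin
partition of unity, and patching elements together along such a partition is a familiar
technique from the study of amenable group actions on factors \cite{Ocn85}.

The second observation on its own gives another theorem from \cite{KerPet25}, where it was
already noted that a diffuse base makes matters easier. Taking $N=\sL H$ for a nontrivial
countable ICC group $H$ yields the application to generalized wreath products given there.

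\begin{theoremi}[Kerr--Petrakos]\label{T-shift}
Suppose that a countable group $G$ acts amenably on a countable set $I$ with all orbits
infinite, and let $N$ be a II$_1$ factor. If the crossed product $N^{\ot I}\rtimes G$ by
the shift action is a factor, then it is McDuff.
\end{theoremi}

Section~\ref{S-main} recalls the definitions and proves Theorem~\ref{T-main}, and
Section~\ref{S-shift} proves Theorem~\ref{T-shift}. Besides elementary facts about II$_1$
factors, we use only the criteria of F{\o}lner and McDuff.

\section{Proof of Theorem~\ref{T-main}}\label{S-main}

All II$_1$ factors are assumed to have separable predual. We write $\tau$ for the trace and
$\|a\|_2=\tau(a^*a)^{1/2}$. A norm-bounded sequence $(a_n)$ in a II$_1$ factor $M$ is
{\it central} if $\|[a_n,b]\|_2\to0$ for all $b\in M$. By $\|\cdot\|_2$-approximation, it
is enough to test this on a self-adjoint set of generators of $M$. We say that $M$ is
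{\it McDuff} if $M\cong M\ot R$. McDuff's criterion \cite{McD70} states that this holds if
and only if $M$ has central sequences $(a_n)$ and $(b_n)$ with $\|[a_n,b_n]\|_2\not\to0$.
We apply it in the following form:
\begin{itemize}
\item[($*$)] if $\varphi_n:\Mb_2\to M$ are unital $*$-homomorphisms and $(\varphi_n(a))$ is
central for every $a\in\Mb_2$, then $M$ is McDuff.
\end{itemize}
Indeed $[\varphi_n(e_{12}),\varphi_n(e_{21})]=\varphi_n(e_{11}-e_{22})$ is a unitary.
Recall also that the von Neumann algebra $\sL G$ of a nontrivial countable group is a
II$_1$ factor exactly when $G$ is ICC, meaning that every element other than the identity
$e$ has infinitely many conjugates. The canonical unitaries are denoted by $u_g$.

Let a countable group $\Gamma$ act by homeomorphisms on the Cantor set $X$. The action is
{\it topologically free} if the points with trivial stabilizer are dense. The
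{\it topological full group} $\full$ is the countable group of homeomorphisms of $X$ that
agree with an element of $\Gamma$ on each member of some finite clopen partition. Whenever
$W\subseteq X$ is clopen and $s_1W,s_2W,s_3W$ are pairwise disjoint translates, it contains
the homeomorphism given by $s_1x\mapsto s_2x\mapsto s_3x\mapsto s_1x$ for $x\in W$ and by
the identity elsewhere. These homeomorphisms generate the {\it alternating group}
$\fA(\Gamma,X)$. Finally, F{\o}lner's criterion says that $\Gamma$ is amenable if and only
if for every finite $K\subseteq\Gamma$ and $\delta>0$ there is a nonempty finite
$T\subseteq\Gamma$ with $|KT\setminus T|\leq\delta|T|$.

\begin{lemma}\label{L-max}
Let $N$ be a II$_1$ factor and $I$ a countable set. There are unital $*$-homomorphisms
$\Phi_E:\Mb_2\to N^{\ot E}\subseteq N^{\ot I}$, one for each nonempty finite
$E\subseteq I$, such that for all $E$ and $F$ and all $a\in\Mb_2$,
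\begin{enumerate}[label=\textup{(\roman*)}]
\item the isomorphism $N^{\ot E}\to N^{\ot F}$ induced by any bijection $E\to F$ sends
$\Phi_E(a)$ to $\Phi_F(a)$,
\item $\displaystyle\|\Phi_E(a)-\Phi_F(a)\|_2^2\leq4\|a\|^2\,\frac{|E\Delta F|}{|E\cup F|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=N_0\otimes\Mb_2$ with $N_0$ a II$_1$ factor, and fix a unital copy of
$L^\infty[0,1]$ in $N_0$ on which the trace is the Lebesgue integral. Then
\[
N^{\ot E}\supseteq\big(L^\infty[0,1]\otimes\Mb_2\big)^{\ot E}
=L^\infty\big([0,1]^E,\Mb_2^{\otimes E}\big).
\]
For almost every $y\in[0,1]^E$ there is a unique index $m_E(y)\in E$ at which $y$ is
largest. Define $\Phi_E(a)(y)$ to be the elementary tensor with $a$ in position $m_E(y)$
and $1$ in all other positions. This is a unital $*$-homomorphism, since it is one for each
fixed $y$. It satisfies (i) because reindexing $y$ by a bijection moves the position of its
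maximum by the same bijection.

For (ii), view $\Phi_E(a)$ and $\Phi_F(a)$ as $\Mb_2^{\otimes(E\cup F)}$-valued functions
of $y\in[0,1]^{E\cup F}$. They agree whenever $m_{E\cup F}(y)\in E\cap F$, as this index
then gives the maximum over both $E$ and $F$. By symmetry $m_{E\cup F}$ is uniformly
distributed on $E\cup F$. Thus the difference of the two functions, which has norm at most
$2\|a\|$, vanishes outside a set of measure $|E\Delta F|/|E\cup F|$.
\end{proof}

\begin{theorem}\label{T-general}
Suppose that a countably infinite amenable group $\Gamma$ acts by homeomorphisms on the
Cantor set $X$ and that some $x_0\in X$ has trivial stabilizer. Then $\sL G$ is a McDuff
II$_1$ factor for every ICC group $G$ with $\fA(\Gamma,X)\subseteq G\subseteq\full$.
\end{theorem}

\begin{proof}
Fix a finite set $\Omega\subseteq G$ and a $\delta>0$. We will construct a unital
$*$-homomorphism $\varphi:\Mb_2\to\sL G$ satisfying
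\begin{equation}\label{E-goal}
\|u_h\varphi(a)u_h^*-\varphi(a)\|_2^2\leq8\delta\|a\|^2
\qquad(h\in\Omega,\ a\in\Mb_2).
\end{equation}
The theorem then follows from ($*$) by letting $\Omega$ increase to $G$ and $\delta$ tend
to zero.

Choose a finite set $K\subseteq\Gamma$ containing $e$ such that every $h\in\Omega$ is
piecewise given by elements of $K$. Take a nonempty finite $T\subseteq\Gamma$ for which
$S:=KT$ satisfies $|S\setminus T|\leq\delta|T|$. There is a finite clopen partition of $X$
on each member of which each of the homeomorphisms $ht$, for $h\in\Omega$ and $t\in T$,
agrees with an element of $S$. Some member $P$ of this partition contains infinitely many
points of $\Gamma x_0$. For $h\in\Omega$ we thus have a map $\sigma_h:T\to S$ with
\begin{equation}\label{E-sigma}
htx=\sigma_h(t)x\qquad(t\in T,\ x\in P).
\end{equation}
It is injective because $h$ is injective and $P$ contains a point with trivial stabilizer.

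Pick $d_1,\dots,d_4$ successively from the infinite set $\{d\in\Gamma:dx_0\in P\}$ so that
$d_j\notin S^{-1}Sd_i$ for $i<j$. The points $sd_ix_0$ for $s\in S$ and $1\leq i\leq4$ are
then distinct. Hence $x_0$ has a clopen neighbourhood $B$ such that the sets $sd_iB$ are
pairwise disjoint and $d_iB\subseteq P$ for each $i$.

Let $H=C(B,\fA_4)$ be the countable group of locally constant maps from $B$ to the
alternating group on $\{1,2,3,4\}$. For $\rho\in\fA_4$ and clopen $W\subseteq B$, let
$\rho_W\in H$ be equal to $\rho$ on $W$ and to $e$ elsewhere. The group $H$ is ICC. Indeed,
suppose that $f\in H$ has the constant value $\omega\neq e$ on a nonempty clopen set $V$,
and pick $\rho\in\fA_4$ not commuting with $\omega$. For each of the infinitely many clopen
sets $W\subseteq V$, the conjugate $\rho_Wf\rho_W^{-1}$ differs from $f$ precisely on $W$.
So $N:=\sL H$ is a II$_1$ factor.

We embed $H^S$ in $\full$ by letting $(f_s)_{s\in S}$ act as
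\[
sd_ix\mapsto sd_{f_s(x)(i)}x\qquad(s\in S,\ 1\leq i\leq4,\ x\in B)
\]
and as the identity elsewhere. The elements $\rho_W$ with $\rho$ a $3$-cycle generate $H$,
and in each coordinate they act as generators of $\fA(\Gamma,X)$. Therefore
$H^S\subseteq G$, which gives a trace-preserving inclusion
$N^{\ot S}=\sL(H^S)\subseteq\sL G$. Apply Lemma~\ref{L-max} with $I=S$ and put
$\varphi=\Phi_T$.

Let $h\in\Omega$ and $t\in T$. By \eqref{E-sigma} we have $h(td_ix)=\sigma_h(t)d_ix$ for
all $i$ and all $x\in B$, so that conjugation by $h$ takes each $f\in H$ in coordinate $t$
to the same $f$ in coordinate $\sigma_h(t)$. Part (i) of the lemma therefore gives
$u_h\Phi_T(a)u_h^*=\Phi_{\sigma_h(T)}(a)$. Since
\[
|\sigma_h(T)\Delta T|=2|\sigma_h(T)\setminus T|\leq2|S\setminus T|\leq2\delta|T|,
\]
part (ii) gives \eqref{E-goal}.
\end{proof}

To deduce Theorem~\ref{T-main} it remains to see that topological freeness makes $G$ an ICC
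group. This is Proposition~5.1 of \cite{KerTuc23}, and we include a proof for completeness.

\begin{proof}[Proof of Theorem~\ref{T-main}]
Let $g\in G\setminus\{e\}$. The set of points moved by $g$ is open and nonempty, so it
contains a point $x$ with infinite $\Gamma$-orbit. Given $y\in\Gamma x\setminus\{x,gx\}$,
pick $z\in\Gamma x\setminus\{x,gx,y\}$. Cyclically permuting small clopen neighbourhoods of
$gx$, $y$, and $z$ gives a $k\in\fA(\Gamma,X)$ with $kx=x$ and $kgx=y$. Then
$kgk^{-1}x=y$. As there are infinitely many choices of $y$, the group $G$ is ICC, and
Theorem~\ref{T-general} applies.
\end{proof}

\section{Proof of Theorem~\ref{T-shift}}\label{S-shift}

An action of a countable group $G$ on a set $I$ is {\it amenable} if it preserves a
finitely additive probability measure on the subsets of $I$. By F{\o}lner's criterion for
actions, this is equivalent to the existence of nonempty finite sets $T_n\subseteq I$ with
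$|gT_n\Delta T_n|/|T_n|\to0$ for all $g\in G$.

\begin{proof}[Proof of Theorem~\ref{T-shift}]
Take such sets $T_n$ and let $a\in\Mb_2$. By ($*$) it suffices to show that the sequence
$(\Phi_{T_n}(a))$ from Lemma~\ref{L-max} is central. For $g\in G$ the lemma gives
\[
\|u_g\Phi_{T_n}(a)u_g^*-\Phi_{T_n}(a)\|_2=\|\Phi_{gT_n}(a)-\Phi_{T_n}(a)\|_2\to0.
\]
Now fix $i\in I$. We claim that $|T_n\cap\{i\}|/|T_n|\to0$. If not, then along a
subsequence the sets $T_n$ contain $i$ and have size at most some constant $C$. Every
$g\in G$ then preserves all but finitely many of these sets, which forces $|Gi|\leq C$,
contrary to hypothesis. By the claim, $T_n\setminus\{i\}$ is eventually nonempty and
$\|\Phi_{T_n}(a)-\Phi_{T_n\setminus\{i\}}(a)\|_2\to0$. Since $\Phi_{T_n\setminus\{i\}}(a)$
commutes with the copy of $N$ at $i$, the sequence $(\Phi_{T_n}(a))$ asymptotically
commutes with every element of that copy. These copies and the unitaries $u_g$ generate
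the crossed product, so the sequence is central.
\end{proof}

\end{document}
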